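\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, enumerate, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ig}{\mathring{\gamma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\sgn}{sign}

\title{Smooth models of measurable pseudo-Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyland, de Carvalho and Hall have asked whether measurable pseudo-Anosov maps are topologically conjugate to diffeomorphisms. We show that, in their unimodal family $F_\lambda$, both answers occur in every interval of parameters, among maps whose invariant turbulations have no foliated chart anywhere.

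Every interval contains continuum many $\lambda$ for which the critical orbit is dense and $F_\lambda$ is conjugate to a $C^\infty$ diffeomorphism of the sphere. On the other hand, for a residual set of~$\lambda$, the map $F_\lambda$ is not even a monotone factor of a $C^{1+\alpha}$ surface diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Thurston's pseudo-Anosov maps~\cite{Th} are affine away from the singularities of their invariant foliations, and fail to be differentiable at them. This failure belongs to the coordinates and not to the dynamics. Building on Katok's slow-down construction~\cite{Ka79}, Gerber and Katok~\cite{GK} proved that every pseudo-Anosov map is topologically conjugate to a $C^\infty$ diffeomorphism. Their method depends on there being finitely many singularities, all periodic, each of which can be treated in a neighborhood of its own.

Boyland, de Carvalho and Hall introduced \emph{measurable pseudo-Anosov maps}~\cite{ummpA, dyn} in order to have a class of linear models large enough to follow a continuously varying family of surface diffeomorphisms. The foliations are replaced by \emph{turbulations}, which are defined only almost everywhere. It is proved in~\cite{dyn} that these maps are transitive, have dense periodic points, and, under a further hypothesis, are ergodic. The principal examples are the sphere homeomorphisms $F_\lambda$, $\lambda\in(\sqrt2,2]$, which are quotients of the natural extensions of the tent maps $f_\lambda$ \cite{prime, ummpA}. When the critical orbit of $f_\lambda$ is dense, as it is for typical~$\lambda$, the turbulations have kinks in every open set, and there is no foliated chart anywhere on the sphere.

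The class is intended to describe smooth dynamics. It is conjectured in~\cite{ummpA} that the zero-entropy quotient~\cite{dCP} of a surface diffeomorphism with a single homoclinic class is measurable pseudo-Anosov. The same paper raises the converse question: are measurable pseudo-Anosov maps \emph{smoothable}, that is, conjugate to $C^k$ diffeomorphisms for some $k\ge1$? As far as we know, the only ones previously known to be smoothable are the classical pseudo-Anosov maps.

\smallskip
We show that the answer depends on the parameter, even among the most irregular members of the family:
\begin{itemize}
\item Every interval contains continuum many $\lambda$ such that the critical orbit of $f_\lambda$ is dense and $F_\lambda$ is conjugate to a $C^\infty$ diffeomorphism of the sphere (Theorem~\ref{thm:smooth}).
\item For a residual set of~$\lambda$, the map $F_\lambda$ is not a monotone factor of any $C^{1+\alpha}$ diffeomorphism of a closed surface (Theorem~\ref{thm:obstruction}). In particular it is neither conjugate to such a diffeomorphism, nor the zero-entropy quotient of one.
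\end{itemize}
Thus the conclusion of Gerber and Katok can survive the passage from finitely many singularities to a dense orbit of them, but generically it does not. We do not decide what happens for Lebesgue almost every~$\lambda$, or whether the generic $F_\lambda$ is conjugate to a $C^1$ diffeomorphism.

\smallskip
Both results concern one feature of $F_\lambda$. Over the critical orbit, its stable sets are not arcs: they carry a spine, and so contain a triod. A triod cannot stay near a hyperbolic saddle for too long, and this gives the second result.

For the first, we present $F_\lambda$ as the natural extension of a map of the sphere which collapses one spine to a point and is otherwise smooth. The collapse can be postponed along the critical orbit without changing the natural extension. We make one fixed point neutral, and arrange that the critical orbit makes longer and longer visits to it. During each visit most of the collapse is carried out by a $C^\infty$-small perturbation, and what remains is postponed until the next visit. In the limit nothing is collapsed. The visits must be lengthened without distorting the orbit which is being followed, and Theorem~\ref{thm:coding} shows that the delays which achieve this keep us inside the family~$F_\lambda$.

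\smallskip
Several ideas come from earlier work. The delays are variants of the slow-down of~\cite{Ka79, GK}, and we control them with a quadratic Lyapunov function in the manner of Lewowicz~\cite{Le}. The use of inverse limits of near-homeomorphisms goes back to Brown~\cite{Br} and to Barge and Martin~\cite{BM}. The small perturbations are the \emph{plugins} of Berger, Gourmelon and Helfter~\cite{BGH}. Smooth realizations of inverse limits as attractors, for interval maps with finite critical orbits, were studied by Misiurewicz~\cite{Mi} and Szczechla~\cite{Sz}. Monotone factors of smooth surface diffeomorphisms are studied in~\cite{dCP} and, recently, in~\cite{CGLT}.

Smooth will always mean $C^\infty$. A map is \emph{monotone} if its fibers are connected.

\section{The unimodal family}\label{sec:family}

This section collects what we need about tent maps and about $F_\lambda$. We use nothing about turbulations beyond the fact that $F_\lambda$ is measurable pseudo-Anosov.

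Let $f=f_\lambda\colon I\to I$, $I=[a,b]$, be the core tent map of slope $\lambda\in(\sqrt2,2)$. Its turning point $c$ satisfies $f(c)=b$ and $f(b)=a$. We write $d=f(a)$ and $x_*$ for the fixed point. If $f(x)\ge d$ then $\hat x$ is the other point with the same image, with $\hat c=c$. We have $d<x_*<\hat a$. The map is locally eventually onto and has entropy $\log\lambda$. Its natural extension is the shift on the space $\hat I$ of bi-infinite orbits.

Itineraries use the symbol $0$ on $[a,c]$ and $1$ on $[c,b]$, both being allowed at~$c$. They are ordered by the unimodal order~$\preceq$, and $\sigma$ denotes the shift. Suppose that $c$ is not periodic, and let $\kappa=\kappa(\lambda)$ be the itinerary of~$b$. The itineraries of bi-infinite orbits form the subshift
\[
\cS_\kappa=\{s\in\{0,1\}^\Z \,:\, \sigma\kappa\preceq s_ts_{t+1}\ldots\preceq\kappa \text{ for all } t\}.
\]
The coding $\cS_\kappa\to\hat I$ identifies exactly the pairs $\ldots0\kappa$, $\ldots1\kappa$ which differ in a single place. We use two standard facts~\cite{CE, DGP, MT}. The sequence $\kappa(\lambda)$ is strictly increasing in~$\lambda$. A non-periodic shift-maximal sequence beginning $10$ is the kneading sequence of a tent map of slope greater than $\sqrt2$, unless it is \emph{renormalizable}, in which case it has the form $u\,s_1\,u\,s_2\ldots$ for a non-empty word $u$ and symbols~$s_i$.

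\begin{lem}\label{lem:landing}
Let $x(\lambda)$ be a periodic point of $f_\lambda$, varying continuously over an interval of parameters, whose orbit misses~$c$. Then the parameters for which the orbit of $c$ contains $x(\lambda)$ are dense in the interval.
\end{lem}

\begin{proof}
On a subinterval without such parameters, the iterated preimages of $x(\lambda)$ move continuously, are neither created nor destroyed, and never meet~$c$. They are dense in~$I$, so the number of laps of each $f_\lambda^j$ is constant on the subinterval. Then so is the entropy, which is absurd.
\end{proof}

\begin{defns}[Outside map, general type, $P$, boundary orbit]
Let $S$ be the circle made of two copies $\{x_\ell\}$ and $\{x_u\}$ of $I$ joined at their ends. Let $\gamma=\{x_u: x\in[a,\hat a]\}$, with interior~$\ig$. The \emph{outside map} $B\colon S\to S$ is given by
\[
B(x_\ell)=\begin{cases} f(x)_\ell & x\le c,\\ f(x)_u & x\ge c,\end{cases}
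\qquad
B(x_u)=\begin{cases} d_\ell & x\le \hat a,\\ f(x)_\ell & x\ge \hat a.\end{cases}
\]
We say that $\lambda$ is of \emph{general type} if there is a least $n\ge1$ with $B^n(a)\in\gamma$, and $B^n(a)\in\ig\setminus\{c_u\}$. Such parameters form an open dense set. For them, the points which never enter $\ig$ form a single orbit $P$ of period~$n$, disjoint from~$\gamma$ \cite{prime, ummpA}.

Let $\sim$ be the equivalence relation on $S$ whose classes are $P$, the sets $\{x_u,\hat x_u\}$ with $x\in(a,c]$, and, inductively, the sets $B^{-1}(E)\setminus\ig$ where $E$ is a class. The class of $a$ has three elements, which we write $a$, $\hat a_u$, $a'$.

A \emph{boundary orbit} is a $B$-orbit $(y_t)_{t\le t_0}$ in $S\setminus\ig$. Projecting it to $I$ and continuing forwards determines a point of~$\hat I$.
\end{defns}

The following restates the description of the fibers in~\cite[Lemma~5.4]{ummpA}.

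\begin{thm}[Boyland, de Carvalho and Hall]\label{thm:BdCH}
Let $\lambda$ be of general type, with infinite critical orbit. Then $F_\lambda$ is the quotient of the natural extension of $f_\lambda$ in which two distinct points are identified if and only if they are determined by boundary orbits with $y_t\sim y_t'$ for all $t\le t_0$.
\end{thm}

\section{Models}\label{sec:models}

We now construct maps of a surface which collapse a single arc, and whose natural extensions belong to the unimodal family. Fix a parameter $\lambda_0$ of general type and let $f=f_{\lambda_0}$.

Let $R=I\times[0,1]$. The \emph{critical line} $C=\{c\}\times[0,1]$ divides it into a left part $R_0$ and a right part~$R_1$. The bottom and top of $R$ form the circle $S$, once the two ends of each vertical side are identified, so we regard $P$ as a subset of~$\partial R$.

Choose a smooth $\omega\colon I\to[0,1/2]$ which vanishes exactly on $[a,d]$, has $\omega(b)=1/2$, and is constant near $x_*$ and near each point of the projection of~$P$. (None of these points is~$d$.) Define $A_i\colon R_i\to R$ by
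\[
A_0(x,y)=\bigl(f(x),\ \omega(f(x))\,y\bigr),\qquad
A_1(x,y)=\bigl(f(x),\ 1-(1-\omega(f(x)))\,y\bigr).
\]
Their images are the regions below and above the graph of $\omega$ over $[d,b]$, which we call the \emph{seam}. The points $x_u$ and $\hat x_u$ of $\gamma$ go to the same point of the seam, and on $S\setminus\ig$ the branches act as~$B$. The two images of $C$ make up the right side of~$R$, which is mapped onto the left side, which is mapped to the point $v=(d,0)$. Apart from this collapse, each branch is a diffeomorphism onto its image.

Let $Q\in\Int R$ be the fixed point of~$A_1$, and choose $P_0\in P$. At each of these points take horizontal and vertical affine coordinates $(X,Y)$, with $Y\ge0$ at~$P_0$, and write
\[
L^t(X,Y)=(e^{\alpha t}X,\,e^{-\beta t}Y).
\]
For suitable $\alpha,\beta>0$, depending on the point, $A_1=-L^{1/2}$ near $Q$, and the $n$-step return map near $P_0$ is~$L^1$. Fix a small neighborhood $W$ of $P\cup\{Q\}$ on which the branches are affine. Then fix $\ell>0$ so small that the squares $|X|,|Y|\le\ell$ stay well inside $W$ for $2n$ steps in either direction. Throughout, $\eps\ll\ell$ is a sufficiently small constant, and an \emph{$\eps$-square} is a set $|X|,|Y|\le\eps$.

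\begin{defns}[Speed, model]
A \emph{speed} is a smooth function $w\colon\R^2\to[0,1]$ which is positive away from the origin, even in $X$ and in~$Y$, non-decreasing in~$|Y|$, and equal to $1$ outside the $\eps$-square. We write $\phi^w_t$ for the flow of $w\cdot(\alpha X,-\beta Y)$.

A \emph{model} $G$ is a pair of branches $G_i=\delta_Q\,\delta_P\,\delta_0\,A_i$, where
\begin{itemize}
\item $\delta_Q=\phi^{w_Q}_{1/2}L^{-1/2}$ near $Q$ and $\delta_P=\phi^{w_P}_1L^{-1}$ near $P_0$, for speeds $w_Q$ and $w_P$, both maps being the identity elsewhere; and
\item the \emph{push} $\delta_0$ is a diffeomorphism supported in $\Int R\setminus(W\cup C)$ and $\eps$-close to the identity in~$C^1$.
\end{itemize}
\end{defns}

So $G=-\phi^{w_Q}_{1/2}$ near $Q$, and the return map at $P_0$ is $\phi_1^{w_P}$. The outside map of a model differs from $B$ only near~$P$, which is still the only orbit avoiding~$\ig$. We use it to define $\sim$ on $S$ as before. We extend $\sim$ to $R$ by folding the two sides: $(x,y)\sim(x,1-y)$ for $x=a,b$. Let $\Sigma=R/{\sim}$, let $\infty$ be the class of $P$, and let the \emph{spine} $\Xi\subset\Sigma$ be the arc which is the image of the left side.

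\begin{lem}\label{lem:surface}
The space $\Sigma$ is compact Hausdorff, and the branches induce a continuous surjection $G\colon\Sigma\to\Sigma$ whose only non-trivial fiber is $\Xi=G^{-1}(v)$. The smooth structure of $\Int R$ extends to $\Sigma\setminus\{\infty\}$, in such a way that $G$ is a local diffeomorphism off $\Xi\cup\{\infty\}$.
\end{lem}

\begin{proof}
Call a point of $\partial R$ a vertex if it is a corner, the midpoint of a side, or a point of $S$ whose orbit meets $c_u$ or the class of~$a$. Vertices accumulate only at~$P$. The relation $\sim$ pairs the edges between consecutive vertices, reversing the orientation of $\partial R$, and edges close to $P$ are paired with edges close to~$P$. So $\Sigma$ is compact Hausdorff and $\Sigma\setminus\{\infty\}$ is an orientable surface. The statement about fibers follows from the definition of $\sim$ and the description of the branches above.

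A point of $S\setminus P$ which is not a vertex reaches the interior of the seam without meeting $C$ or~$\Xi$. We pull the smooth structure back along its orbit. On the interiors of the two folded sides, we push forward the structure from a neighborhood of~$C$. These charts are compatible with each other and with $\Int R$, because the branches are diffeomorphisms there. What remains are the two endpoints of $\Xi$ and their backward orbits. A smooth structure on a surface extends across a puncture~\cite{Mu}. We extend it across these two points, and pull back once more.
\end{proof}

Neither $\Sigma$ nor its smooth structure depends on $w_Q$ or $\delta_0$, since these only compose $G$ with a diffeomorphism supported in $\Int R$.

\section{The dynamics of models}\label{sec:dynamics}

We show that a model is determined, up to conjugacy of natural extensions, by its kneading sequence. An \emph{orbit} of a model is a sequence $z_t\in R_{s_t}$ with $z_{t+1}=G_{s_t}(z_t)$, and $s$ is its \emph{itinerary}.

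\begin{lem}\label{lem:expansive}
If $\eps$ is small enough, then every model has the following properties.
\begin{enumerate}[(a)]
\item Distinct bi-infinite orbits have distinct itineraries.
\item If $p$ lies to the left of $q$ on a horizontal line in $R$, then every forward itinerary of $p$ is strictly less than every forward itinerary of~$q$.
\end{enumerate}
\end{lem}

\begin{proof}
The branches $A_i$ contract vertically except over $[\hat a,b]$, and $f$ moves this interval off itself. So there is a smooth positive function $m$ on $I$, constant near the projections of the points of $P\cup\{Q\}$, such that both branches contract the coordinate $m(x)y$ uniformly on vertical segments. Write $\Delta$ for the difference between the values of a function at two points $p$ and $q$, and set
\[
U(p,q)=M^2(\Delta x)^2-(\Delta(my))^2 .
\]
If $M$ is large and $\eps$ is small, then $U>0$ for distinct points on a horizontal line, and there is $c_0>0$ with
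\begin{equation}\label{eq:step}
U(G_ip,G_iq)-U(p,q)\ge c_0|p-q|^2
\end{equation}
whenever $p,q\in R_i$ and neither image is affected by $\delta_P$ or~$\delta_Q$. If also $U(p,q)\ge0$, then the sign of $\Delta x$ is preserved for $i=0$ and reversed for $i=1$.

Consider two orbits $p_t$, $q_t$ with the same symbols which stay $O(\eps)$-close. Suppose that one of them is affected by $\delta_P$ or $\delta_Q$ at some time. Let $t_0$ be the last earlier return time to the relevant chart at which $|Y(p_t)|\ge\ell$, and $t_1$ the first later one at which $|X(p_t)|\ge\ell$. We call $[t_0,t_1]$ a \emph{passage}; either end may be infinite.

In a finite passage the two orbits lie in a common quadrant. Put $\xi=\log|X|$ and $\zeta=\log|Y|$ at time~$t_0$, and use primes for time~$t_1$. The flow $\phi^w$ moves along the hyperbolas on which $\beta\xi+\alpha\zeta$ is constant, and falls behind the linear flow by the \emph{delay}
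\[
D=\frac1\alpha\int\Bigl(\frac1w-1\Bigr)\,d\xi ,
\]
integrated along the hyperbola. Since $w$ is non-decreasing in~$|Y|$, the delay is a non-increasing function of $\beta\xi+\alpha\zeta$. With $u=-\Delta D$ we have $\Delta\xi'=\Delta\xi+\alpha u$ and $\Delta\zeta'=\Delta\zeta-\beta u$, so that
\begin{equation}\label{eq:log}
\begin{split}
(\beta\Delta\xi')^2-(\alpha\Delta\zeta')^2
&=(\beta\Delta\xi)^2-(\alpha\Delta\zeta)^2+2\alpha\beta u\,(\beta\Delta\xi+\alpha\Delta\zeta)\\
&\ge(\beta\Delta\xi)^2-(\alpha\Delta\zeta)^2 .
\end{split}
\end{equation}
Now $|X|$ and $|Y'|$ are $O(\eps)$, while $|Y|$ and $|X'|$ are at least~$\ell/2$. By the mean value theorem, \eqref{eq:log} gives
\[
(\Delta X)^2+(\Delta Y')^2\le O(\eps^2/\ell^2)\,\bigl((\Delta X')^2+(\Delta Y)^2\bigr).
\]
Hence \eqref{eq:step} holds across the whole passage, after decreasing~$c_0$. If $U\ge0$ at time $t_0$ and the points are distinct, then $\alpha|\Delta\zeta|<\beta|\Delta\xi|$, so $\Delta\xi'$ has the sign of~$\Delta\xi$. The rule for the sign of $\Delta x$ therefore holds across the passage too. If $t_1=\infty$ then both points are on the axis $X=0$, and $U\le0$. If $t_0=-\infty$ then both are on the axis $Y=0$, and $U\ge0$.

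(a) Orbits of a model are $O(\eps)$-pseudo-orbits of the branches $A_i$, which expand $x$ and contract $my$. So two with the same itinerary are always $O(\eps)$-close. Call a time \emph{good} if it is not in the interior of a passage. If there are no good times then both orbits are the same periodic orbit. Otherwise, along good times $U$ is bounded and increases as in~\eqref{eq:step}. If there are arbitrarily large good times then $U\to0$ along them, and if not then $U\le0$ at the last one. Similarly $U$ tends to zero, or starts non-negative, in the past. So every increment vanishes and the orbits coincide.

(b) Two points on a horizontal line may start inside a passage. In that case $\Delta\zeta=0$, and the point with the larger $|X|$ has the smaller remaining delay. So \eqref{eq:log} still holds, and the points leave with $U>0$ and with $\Delta x$ of the expected sign. (This is clear if they lie on $Y=0$. They cannot both stay forever, since they would then both lie on $X=0$.)

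If $p$ and $q$ had a common forward itinerary, they would stay $O(\eps)$-close and have $U>0$ at the first good time, which is impossible by the argument in~(a).

Finally, suppose that the orbit of a point $z$ of the line first meets $C$ at time~$t$. Applying the sign rule to $z$ and a nearby point shows that the $t$-th image of the line crosses $C$ at this point, in the direction given by the parity of the number of $1$s among the first $t$ symbols. An arc which always crosses $C$ in one direction crosses it at most once. By induction on~$t$, itineraries increase along the line.
\end{proof}

Suppose that the orbit of $v$ never meets~$C$. Then all points of the right side have the same itinerary $\kappa(G)$, the \emph{kneading sequence} of the model, and those of the left side have itinerary $\sigma\kappa(G)$. By Lemma~\ref{lem:expansive}(b) all itineraries lie between these, so $\kappa(G)$ is shift-maximal.

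\begin{thm}\label{thm:coding}
Suppose that the orbit of $v$ never meets $C$, and that $\kappa(G)=\kappa(\lambda)$ for a tent map $f_\lambda$ with infinite critical orbit. Then matching itineraries maps each horizontal line of $R$ homeomorphically onto the domain of~$f_\lambda$, and the natural extension of $G\colon\Sigma\to\Sigma$ is topologically conjugate to~$F_\lambda$.
\end{thm}

\begin{proof}
Write $\kappa=\kappa(G)$, and let $s$ be a forward itinerary of~$f_\lambda$. On a horizontal line, the points with an itinerary $\preceq s$ and those with an itinerary $\succeq s$ form two non-empty closed sets which cover the line. A common point either has itinerary~$s$, or has two itineraries $u0\kappa$ and $u1\kappa$ with $s$ between them. In the second case $s$ is one of the two, since no shift of $s$ exceeds~$\kappa$. With Lemma~\ref{lem:expansive}(b), this proves the first statement.

By compactness, the itineraries of bi-infinite orbits are exactly the elements of~$\cS_\kappa$. By Lemma~\ref{lem:expansive}(a), we obtain a continuous surjection from $\cS_\kappa$ onto the inverse limit $\hat\Sigma$ of~$G$. We determine its fibers.

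Let $(z_t)$ and $(z'_t)$ be distinct orbits with $z_t\sim z_t'$ for all~$t$. If $z_t=z_t'$ for arbitrarily negative~$t$, then they first part by taking different branches at~$C$, and three steps later both are at~$v$. Their itineraries are then a pair $\ldots0\kappa$, $\ldots1\kappa$ which is identified in~$\hat I$. Otherwise both orbits lie in $\partial R$ at all sufficiently negative times. An orbit visits each side at most once, so they are equivalent boundary orbits at all sufficiently negative times. Conversely, pairs of both kinds have the same image in~$\hat\Sigma$.

The first statement, applied to the top and bottom of~$R$, gives a homeomorphism from $S$ to the circle of~$f_\lambda$. It preserves itineraries, so it conjugates the outside maps and commutes with the involutions $x_u\mapsto\hat x_u$. Therefore $\lambda$ is of general type, and boundary orbits and the relations $\sim$ correspond. By Theorem~\ref{thm:BdCH}, the natural extension of $G$ and $F_\lambda$ are the same quotient of~$\cS_\kappa$.
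\end{proof}

\section{Plugins and wells}\label{sec:plugins}

A slow flow can be perturbed very slightly so that it performs any prescribed diffeomorphism on its space of orbits. This is the main theorem of Berger, Gourmelon and Helfter~\cite{BGH}. We need perturbations with compact support in a strip, so we give their argument in this form.

Consider the strip $\R\times(-1,1)$ with coordinates $(\xi,H)$. For a positive function $\nu(\xi)$, let $T_\nu$ be the time-one map of $\nu\,\partial_\xi$, and let $\tau$ be a primitive of~$1/\nu$. Then $T_\nu(\tau,H)=(\tau+1,H)$, and the space of orbits is the cylinder $\R/\Z\times(-1,1)$. Let $\mathcal{D}$ be the group of diffeomorphisms of the cylinder which are isotopic to the identity with compact support. For $\Phi\in\mathcal{D}$, let $\tilde\Phi$ be the lift which is the identity near $|H|=1$.

\begin{defn}[Output]
A compactly supported diffeomorphism $\eta$ of the strip has \emph{output} $\Phi$, with respect to $\nu$ and~$\tau$, if $\eta T_\nu=\Psi T_\nu\Psi^{-1}$ for a diffeomorphism $\Psi$ which is the identity near $|H|=1$ and for $\tau\ll0$, and is $\tilde\Phi$ for $\tau\gg0$.
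\end{defn}

\begin{lem}\label{lem:plugin}
Let $\Phi\in\mathcal{D}$. For every compact interval $J$, integer $k$, and $e>0$, there are $\nu$, constant near the ends of $J$, a primitive $\tau$, and $\eta$ supported in $\Int J\times(-1,1)$, such that $\eta$ has output $\Phi$ and both $\nu|_J$ and $\eta-\id$ have $C^k$ norm less than~$e$.
\end{lem}

\begin{proof}
Let $\cP$ be the set of $\Phi$ for which the conclusion holds. Limits below are in $C^\infty$, with supports in a fixed compact set.

Two small constant values of $\nu$ can be joined across an interval by a $C^k$-small positive function. By inserting a dip of adjustable depth, the time taken to cross can be given any value modulo~$1$. So perturbations can be placed one after another on subintervals of~$J$, with matching phases. In particular $\cP$ is closed under composition.

Given $J$, $k$ and $e$, one small constant $\nu$ serves for all $\Phi$ sufficiently close to the identity: take $\Psi=\id+\vartheta(\tau)(\tilde\Phi-\id)$, where $\vartheta$ rises from $0$ to $1$ inside~$J$. We call these $\Phi$ \emph{small}. If $\Phi_j\to\Phi$ with $\Phi_j\in\cP$, then $\Phi\Phi_j^{-1}$ is eventually small, so $\Phi\in\cP$.

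Let $\mathfrak{p}$ be the set of compactly supported vector fields on the cylinder whose flows lie in $\cP$ at all times. By the product formulas for the flows of sums and brackets, $\mathfrak{p}$ is a closed Lie algebra. Every element of $\mathcal{D}$ is a limit of products of flows, so it suffices to show that $\mathfrak{p}$ contains every compactly supported field.

Fields $g(H)\partial_H$ and $g(H)\partial_\tau$ belong to~$\mathfrak{p}$. Indeed, let $\vartheta(\xi)$ be supported in $\Int J$ with integral $t$, and let $\nu$ be a small constant. The time-one maps of
\[
\nu\,(\partial_\xi+\vartheta g\,\partial_H)\qquad\text{and}\qquad \nu\,(1-\nu\vartheta g)^{-1}\partial_\xi
\]
have their time-$t$ maps as outputs.

Fix an open interval of $H$ with closure in $(-1,1)$. Choose a coordinate $z$ taking it onto~$\R$, with $|z|=\exp\exp(1/\rho)$ at small distance $\rho$ from either end. Then $\partial_z$ and $z\partial_z$ extend smoothly by zero. For periodic $\vartheta$, the map $z\mapsto z+t\vartheta(\tau)$ is conjugate, under the flow of $z\partial_z$, to $z\mapsto z+e^{-u}t\vartheta(\tau)$, which is small for large~$u$. So $\vartheta(\tau)\partial_z\in\mathfrak{p}$.

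Taking the bracket with $g(z)\partial_z$, where $g'$ is any compactly supported function, gives $\vartheta(\tau)g'(z)\partial_z\in\mathfrak{p}$. By linearity and closure, $\mathfrak{p}$ contains all compactly supported fields $K(\tau,H)\partial_H$. Finally,
\[
[K\partial_H,\,g(H)\partial_\tau]=Kg'\,\partial_\tau-g\,(\partial_\tau K)\,\partial_H ,
\]
and choosing $g'=1$ on the support of $K$ gives $K\partial_\tau\in\mathfrak{p}$.
\end{proof}

We will place these perturbations on the outgoing separatrices of a saddle. Fix a speed $w_0$ which is flat at the origin and depends only on $|X|$ in the sector $|Y|\le|X|$. For example, apply a flat non-decreasing function to a smoothed maximum of $|X|$ and $|Y|/2$.

\begin{defns}[Level, $Z(r)$, band]
The \emph{level} of a point is $H=\sgn(X)\,Y|X|^{\beta/\alpha}$. It is invariant under the flows and under $-\id$. For $r>0$ put
\[
Z(r)=\{r\le|X|\le10r,\ |Y|\le r\},\qquad h(r)=\tfrac12\,r^{1+\beta/\alpha}.
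\]
The \emph{band} of $Z(r)$ is the subset on which $|H|<h(r)$; on it, $|Y|<r/2$. We use \emph{upstream} and \emph{downstream} to mean smaller and larger~$|X|$.
\end{defns}

\begin{lem}[Wells]\label{lem:well}
For each $k$, the following holds for all sufficiently small~$r$. Let $w$ be a speed which agrees with $w_0$ near $Z(r)$. Choose one side, $X>0$ or $X<0$, of the band, and a time coordinate $\tau(X)$ for $\phi^w$ on it. Let $\Phi$ be a diffeomorphism of the cylinder $\R/\Z\times(-h(r),h(r))$ which is isotopic to the identity with compact support, and let $\theta\in\R/\Z$. Then there are a speed $w'$ and a diffeomorphism $\eta$ such that:
\begin{enumerate}[(a)]
\item $w'=w$ outside $Z(r)\cap\{2r<|X|<8r\}$. On the band, $w'$ depends only on $|X|$, and increases the crossing time by $\theta$ modulo~$1$.
\item $\eta$ is supported in the chosen side of the band, with $4r<|X|<5r$. It has output $\Phi$ with respect to the time coordinate of $\phi^{w'}$ which agrees with $\tau$ upstream.
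\item $w'-w$, $\eta-\id$, and $\phi^{w'}_t-\phi^w_t$ for $|t|\le1$, have $C^k$ norm at most~$r^k$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:plugin} in the coordinates $(\log|X|,H/h(r))$ on $4r\le|X|\le5r$, with $e$ very small. Extend $\nu/\alpha$ to a very small positive function on $2r\le|X|\le8r$, with a dip on each side to adjust the two phases. Using a cutoff at scale~$r$, join it to $w_0$ near the ends. This gives a function $\tilde w(|X|)\le w_0$. On $Z(r)$ put
\[
w'=w+\vartheta(|Y|/r)\,(\tilde w-w),
\]
where $\vartheta$ is non-increasing, is $1$ on $[0,1/2]$, and vanishes near~$1$. This is non-decreasing in~$|Y|$, so it is a speed, and (a) and (b) hold. The cutoffs cost only a power of $1/r$, while all derivatives of $w_0$ on $Z(r)$ are smaller than any power of~$r$. This gives~(c).
\end{proof}

The point of the lemma is that, although the well may add an enormous delay, the delay is the same for all orbits in the band. It therefore does not shear them.

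\section{Smoothing the point at infinity}\label{sec:infinity}

The backward orbits of the endpoints of the spine accumulate at~$\infty$, along its outgoing separatrices. We use a sequence of wells to straighten these separatrices.

\begin{lem}\label{lem:infinity}
There is a speed $w_P$ such that, for every model with this speed at~$P$, the smooth structure of Lemma~\ref{lem:surface} extends over $\infty$, and $G$ is a local diffeomorphism there.
\end{lem}

\begin{proof}
For the moment let $w$ be any speed at $P$. Near $G^i(P_0)$, for $0\le i<n$, use the coordinates $\phi^w_{i/n}\circ G^{-i}$. In these coordinates $G$ acts from each of the $n$ half-discs to its image as $\phi^w_{1/n}$.

Glue the half-discs in the cyclic order of $P$, identifying $(X,0)$ in each with $(-X,0)$ in the next, to make a disc~$\cN$. Give it the smooth coordinate obtained from $(X+iY)^{2/n}$ by rotating each half-disc into place. The map $G$ induces a map $K_0$ of~$\cN$, the composition of a rotation with~$\phi^w_{1/n}$. If $w$ is flat at the origin then $K_0$ is smooth.

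A neighborhood of $\infty$ in $\Sigma$ is made from the same half-discs, glued along the same pairs of rays, but by the relation~$\sim$. The $n$ pairs of rays are permuted cyclically. Choose one pair, with coordinates $(\tau,H)$ on the strips beside it, where $H>0$ on one side and $H<0$ on the other, and $\tau$ is normalized downstream of the $\eps$-square. The gluing commutes with the return map $\tau\mapsto\tau+1$. It is the pullback of the involution of $\gamma$ cut at $B^n(a)$. So, in each period, it folds up one arc of one ray and identifies the remainder with a period of the other.

The space of orbits of the glued strip is therefore a smooth annulus~$\cA$. In it the rays form a circle with a whisker, off which $(\tau,H)$ are smooth coordinates. All of this can be read off downstream of the $\eps$-square, so it does not depend on~$w$.

Choose $r_k\to0$ so fast that the sets $Z(r_k)$ are disjoint and Lemma~\ref{lem:well} applies to $k$ and~$r_k$. Put $h_k=h(r_k)$. The subset $|H|\le h_k/2$ of $\cA$ is a compact annulus. So there is a diffeomorphism $\Theta_k$ from $\cA$ to the standard cylinder which is given by the coordinates $(\tau,H)$ where $|H|\ge h_k/2$. Correcting it by a Dehn twist, we may assume that it has a lift $\tilde\Theta_k$ which is given by the coordinates on both sides. Then
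\[
\Phi_k=\Theta_k\Theta_{k+1}^{-1}
\]
is isotopic to the identity with compact support in $|H|<h_k$.

Starting from $w_0$, apply Lemma~\ref{lem:well} in each $Z(r_k)$, along the chosen ray of $\cN$, with $\Phi=\Phi_k$ and $\theta=0$. Let $w_P$ be the resulting speed. Let $K$ be the composition of $K_0$ with all the resulting maps~$\eta_k$. By part~(c) of the lemma, $K$ differs from a rotation by a flat map, so it is a smooth local diffeomorphism. It remains to conjugate $G$ to~$K$.

On the open half-discs, $\Sigma$ and $\cN$ are identified, and so are $G$ and~$K_0$. An orbit there meets only finitely many of the bands. Define
\[
\Omega(z)=K^t(K_0^{-t}(z)),
\]
where $t\ge0$ is any time such that $K_0^{-t}(z)$ is upstream of all the bands on its orbit. This is an injective local diffeomorphism with $\Omega G=K\Omega$. Downstream of all the wells it is
\[
\tilde\Phi_1\tilde\Phi_2\cdots\tilde\Phi_j=\tilde\Theta_1\tilde\Theta_{j+1}^{-1}=\tilde\Theta_1 ,
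\]
when $j$ is large, since $\Theta_{j+1}$ is then the identity in coordinates near the given point. Now $\tilde\Theta_1$ is a diffeomorphism across the glued rays. By equivariance, $\Omega$ extends to a local diffeomorphism on a punctured neighborhood of~$\infty$. It is injective, being injective on a dense open set.

If $\Omega(z)\ne z$, then $z$ and $\Omega(z)$ both lie in one of the outgoing sectors $|Y|\le|X|$. The numbers of iterates which they take to leave the $\eps$-square differ by a bounded amount, because $\tilde\Theta_1$ commutes with the return map. So $\Omega(z)$ tends to the center of $\cN$ as $z\to\infty$. Thus $\Omega$ is proper at the puncture, and extends to a homeomorphism onto a neighborhood of the center. We use it as a chart at~$\infty$.
\end{proof}

\section{Smoothable measurable pseudo-Anosov maps}\label{sec:smooth}

We can now prove our main result.

\begin{thm}\label{thm:smooth}
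Every non-empty open subset of $(\sqrt2,2)$ contains continuum many $\lambda$ such that the critical orbit of $f_\lambda$ is dense and $F_\lambda$ is topologically conjugate to a $C^\infty$ diffeomorphism of the sphere.
\end{thm}

We begin with two operations on collapses. We say that a map is \emph{supported} in a set if it preserves the set and is the identity outside it.

\begin{defn}[Collapse]
A \emph{collapse} in a smooth closed disc $D\subset\Sigma$ is a continuous surjection $\chi\colon\Sigma\to\Sigma$, supported in a compact subset of $\Int D$, which sends one arc to a point, its \emph{center}, and is a diffeomorphism from the complement of the arc to the complement of the center.
\end{defn}

\begin{lem}\label{lem:collapse}
Let $\chi$ be a collapse in~$D$.
\begin{enumerate}[(a)]
\item If $D'\subset\Int D$ is a smooth disc with the center in its interior, then $\chi=\chi'\Phi$, where $\chi'$ is a collapse in $D'$ with the same center and $\Phi$ is a diffeomorphism supported in $\Int D$.
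\item Let $g$ be a diffeomorphism such that $D,g(D),\dots,g^N(D)$ are disjoint. Put $\chi_j=g^j\chi g^{-j}$ and $\pi=\chi_0\chi_1\cdots\chi_{N-1}$. Then $\pi\circ(\chi_Ng)=(\chi g)\circ\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $D''\subset\Int D'$ be a smaller disc about the center. Its preimage is a smooth disc, so the restriction of $\chi$ to the complement of this preimage extends to a diffeomorphism~$\Phi$ \cite{Mu, Sm}. Put $\chi'=\chi\Phi^{-1}$.

(b) Both sides are $\chi_0\chi_1\cdots\chi_N\,g$.
\end{proof}

The diffeomorphism $\Phi$ in (a) is isotopic to the identity with support in $\Int D$~\cite{Sm}. The critical orbit will be steered using the following objects, for which coordinates are taken at~$Q$.

\begin{defn}[Tour]
A \emph{tour at level $H$} for a model $G$ consists of a compact arc $\Gamma$ of level $H$, in the $\ell$-square and with $X>\eps$, and an integer $m$, such that
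\begin{itemize}
\item $\Gamma,G(\Gamma),\dots,G^m(\Gamma)$ miss $C$; and
\item $G^m(\Gamma)$ lies in the interior of the $\ell$-square, has $|Y|>\eps$, and contains points on both sides of the axis $X=0$.
\end{itemize}
Its \emph{word} is the common initial itinerary of the points of~$\Gamma$.
\end{defn}

A tour at level $0$ persists, with the same word, at all nearby levels and under small changes of the model. Its images miss~$Q$, and so miss $Z(r)$ for small~$r$.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Lemma~\ref{lem:landing}, the given open set contains a parameter $\lambda_0$ of general type whose critical orbit lands on~$x_*$. We use it in Section~\ref{sec:models}. For the branches $A_i$, the orbit of $v$ misses $C$ and converges to $Q$ along the line $x=x_*$. We choose $W$ to exclude the first point $z_*$ of this orbit which lies on this line and in $\Int R$.

A suitable iterate of an arc of the unstable axis of $Q$ is a graph over an interval with $\hat x_*$ in its interior. So the branches $A_i$ have a tour at level~$0$, which we call the \emph{default tour}. Take $\eps$ so small that this tour, and the orbit of $v$ until its final approach to~$Q$, are unaffected by $\delta_P$ and~$\delta_Q$. From now on $w_P$ is the speed of Lemma~\ref{lem:infinity}, so that $\Sigma$ is a closed smooth surface.

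\medskip
\emph{The inductive hypothesis.} We construct numbers $r_k\le2^{-k}$, small enough for Lemma~\ref{lem:well} with the integer~$k$, and for the default tour to persist at all levels $|H|<h(r_k)$. Write $Z_k=Z(r_k)$. We also construct models $G_k$, diffeomorphisms $g_k$, and collapses $\chi_k$, with the following properties. (From here on, subscripts on $G$ number the stages and not the branches.)
\begin{enumerate}[({I}1)]
\item The speed of $G_k$ at $Q$ is $w_0$ with wells in $Z_1,\dots,Z_{k-1}$. The map $g_k$ agrees with $G_k$ near the rectangle $|X|\le10r_k$, $|Y|\le r_k$.
\item The $G_k$-orbit of $v$ reaches, without meeting $C$, a point $z_k$ of the band of $Z_k$ with $r_k<|X|<2r_k$. The collapse $\chi_k$ has center~$z_k$. Its disc $D_k$ lies in the same part of the band, and embeds in the cylinder of orbits.
\item There is a continuous surjection $\pi_k$ with $\pi_k\circ(\chi_kg_k)=G_k\circ\pi_k$, whose non-trivial fibers lie over the orbit segment from $v$ to~$z_k$. It is supported in a compact set $E_k$ which misses $Z_k$ and~$Q$, and which contains this orbit segment apart from~$z_k$.
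\end{enumerate}

To begin, choose $r_1$ and take $w_Q=w_0$. Use a tiny horizontal push at $z_*$ to give the final approach of the orbit of $v$ a non-zero level less than $h(r_1)$ in absolute value. This defines~$G_1$. Let $z_1$ be the first point of the orbit in~$Z_1$. Here and below we change $r_k$ slightly, if necessary, so that this point is not on the boundary.

As in Lemma~\ref{lem:collapse}(a), we can write $G_1=\chi g_1$. Here $\chi$ is a collapse in a tiny disc about~$v$, and $g_1$ is a diffeomorphism which agrees with $G_1$ outside the preimage of this disc. Lemma~\ref{lem:collapse}(b) moves $\chi$ along the orbit to~$z_1$, giving $\chi_1$, $\pi_1$ and~$E_1$.

Suppose now that stage $k$ has been constructed.

\medskip
\emph{Step 1: the route.} Call a tour of $G_k$ \emph{available} if it is at the level of $z_k$ and its images miss~$Z_k$. The default tour is available. Fix once and for all an enumeration of the finite words. Among the words which have not yet occurred in the itinerary of~$v$, take the first, if there is one, which occurs in the word of an available tour, and let $(\Gamma,m)$ be such a tour. If there is none, use the default tour.

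Choose $r_{k+1}<r_k/20$ small enough that $Z_{k+1}$ misses $E_k$ and the images of~$\Gamma$. Choose a point of $\Gamma$ whose $m$-th image has non-zero level less than $h(r_{k+1})$ in absolute value. We are free to put this image on either side of the axis $X=0$.

Follow the orbit of this point backwards to a point $u\in Z_k$ with $9r_k<|X|<10r_k$, on the same side as~$z_k$. Follow it forwards to its first point $z_{k+1}$ in~$Z_{k+1}$. The \emph{route} is the $G_k$-orbit segment from $u$ to~$z_{k+1}$. It consists of distinct points, misses~$C$, and does not return to $Z_k$ after leaving it.

\medskip
\emph{Step 2: the tube.} The map $\pi_k$ is the identity on $Z_k$ and $Z_{k+1}$, and preserves their complements. So by (I1) and (I3), the $g_k$-orbit of $u$ is carried by $\pi_k$ onto the route. It also consists of distinct points, does not return to $Z_k$, and first meets $Z_{k+1}$ at~$z_{k+1}$.

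Choose a disc $D^u$ about $u$ so small that its $g_k$-iterates along this segment are disjoint, miss $Z_k\cap\{|X|\le9r_k\}$, and miss~$Q$. We also require that only the last meets $Z_{k+1}$, and that it is as in~(I2). We call these iterates the \emph{floors} of the tube, and will impose one more smallness condition on them below.

\medskip
\emph{Step 3: the well.} Work in coordinates $(\tau,H)$ on the side of the band of $Z_k$ which contains~$z_k$. The points $u$ and $z_k$ have the same level. Let $D'$ be the translate of $D^u$ in the $\tau$ direction which takes $u$ to~$z_k$. Shrinking~$D^u$, we have $D'\subset\Int D_k$. By Lemma~\ref{lem:collapse}(a),
\[
\chi_k=\chi'\Phi ,
\]
where $\chi'$ is a collapse in~$D'$. We regard $\Phi$ also as a diffeomorphism of the cylinder.

Apply Lemma~\ref{lem:well} to~$\Phi$, choosing $\theta$ so that the new flow takes an integer time to go from $z_k$ to~$u$. Since the delay is the same across the band, it then carries $D'$ onto~$D^u$. Changing the speed composes $G_k$ with a diffeomorphism $\delta$ supported in $Z_k\cap\{2r_k\le|X|\le9r_k\}$. Put
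\[
G_{k+1}=\delta\,G_k,\qquad g_{k+1}=\eta\,\delta\,g_k .
\]
The $G_{k+1}$-orbit of $v$ is unchanged up to~$z_k$. It then crosses the well to $u$, and follows the route to~$z_{k+1}$.

\medskip
\emph{Step 4: the semi-conjugacy.} The support of $\delta$ is disjoint from those of $\chi_k$ and~$\pi_k$. Therefore
\[
\pi_k\circ(\chi'\,\Phi\,\delta g_k)=G_{k+1}\circ\pi_k .
\]
Let $T$ be the return map of $\delta g_k$ to our side of the band. The return maps of $\Phi\delta g_k$ and $g_{k+1}$ are $\Phi T$ and~$\eta T$. We have $\eta T=\Psi T\Psi^{-1}$, by the definition of output. Also $\Phi T=\Psi_0T\Psi_0^{-1}$, where $\Psi_0$ is $\tilde\Phi$ on $D_k$ and its forward translates, and is the identity elsewhere.

The map $\Psi_0\Psi^{-1}$ is the identity upstream of $D_k$ and downstream of the support of~$\eta$, and it conjugates $\eta T$ to~$\Phi T$. Extending it by the dynamics to the other side of the band gives a diffeomorphism $\Upsilon$, supported in $Z_k\cap\{|X|\le9r_k\}$, with
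\[
\Upsilon\circ g_{k+1}=(\Phi\,\delta g_k)\circ\Upsilon .
\]
Hence $\pi_k\Upsilon$ semi-conjugates $\chi''g_{k+1}$ to $G_{k+1}$, where $\chi''=\Upsilon^{-1}\chi'\Upsilon$ is a collapse in $\Upsilon^{-1}(D')$.

The $g_{k+1}$-iterates of this disc are the images under $\Upsilon^{-1}$ of the iterates of $D'$ under $\delta g_k$, until they reach~$D^u$. From then on they are the floors of the tube. They are disjoint, so Lemma~\ref{lem:collapse}(b) moves $\chi''$ to a collapse $\chi_{k+1}$ in the last floor, by means of a semi-conjugacy~$\pi'$. Put
\[
\varrho_k=\Upsilon\pi',\qquad \pi_{k+1}=\pi_k\varrho_k .
\]
Let $E_{k+1}$ be the union of $E_k$, $Z_k$, and all the floors but the last. Then (I1)--(I3) hold at stage $k+1$.

\medskip
\emph{The limit.} By Lemma~\ref{lem:well}(c), the $g_k$ converge in $C^\infty$ to a smooth map~$g$. The modifications are diffeomorphisms supported in the disjoint sets~$Z_k$, which converge to~$Q$, and the derivative at $Q$ is always $-\id$. So $g$ is a diffeomorphism. Likewise the $G_k$ converge to a model~$G$, and $\chi_k\to\id$ uniformly.

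Put $\varrho_0=\pi_1$ and $\pi_{j,k}=\varrho_j\cdots\varrho_{k-1}$ for $0\le j\le k$, so that $\pi_{0,k}=\pi_k$ and $\pi_{k,k}=\id$. The map $\varrho_k$ moves a point only within $Z_k$ or within a floor of the $k$-th tube. On $Z_k$, which has diameter $O(2^{-k})$, each $\pi_{j,k}$ is the identity. The extra condition in Step~2 is that every floor has image of diameter at most $2^{-k}$ under each~$\pi_{j,k}$.

Then $\pi_{j,k}$ converges uniformly to a surjection $\pi_{j,\infty}$ as $k\to\infty$, and $\pi_{j,\infty}\to\id$ as $j\to\infty$. The map $\pi=\pi_{0,\infty}$ satisfies
\[
\pi g=G\pi,\qquad \pi=\pi_k\,\pi_{k,\infty}\quad\text{for all }k .
\]
Suppose that $\pi(p)=\pi(q)$ is not on the forward $G$-orbit of~$v$. By (I3) we have $\pi_{k,\infty}(p)=\pi_{k,\infty}(q)$ for all~$k$, and so $p=q$.

The map $p\mapsto(\pi g^t(p))_{t\in\Z}$ is a continuous surjection from $\Sigma$ to the inverse limit of~$G$. The forward orbit of $v$ is infinite, so it does not contain a bi-infinite orbit. By the previous paragraph, this map is therefore injective. Thus $g$ is conjugate to the natural extension of~$G$.

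\medskip
\emph{The parameter.} The orbit of $v$ never meets $C$, so $\kappa=\kappa(G)$ is defined and shift-maximal. It contains infinitely many $0$s and arbitrarily long runs of~$1$s, so it is not eventually periodic. By taking the push small, we can make it agree with $\kappa(\lambda_0)$ for as long as we wish.

Suppose that $\kappa=u\,s_1\,u\,s_2\ldots$ for a non-empty word~$u$. If $u$ begins $10$ then runs of $1$s are bounded. If $u=1$ then there is no $0$ in an odd position, whereas $\kappa(\lambda_0)$ has one because $\lambda_0>\sqrt2$. So $\kappa$ is not renormalizable, and $\kappa=\kappa(\lambda)$ for a tent map with infinite critical orbit. By monotonicity of kneading sequences, $\lambda$ is as close to $\lambda_0$ as we wish. By Theorem~\ref{thm:coding}, $g$ is conjugate to~$F_\lambda$. In particular $\Sigma$ is a sphere.

Next we show that the critical orbit is dense. Consider any word which is the initial itinerary of an interval for~$f_\lambda$. Take a short arc of the axis $Y=0$ at~$Q$, with $\eps<X<\ell$. By Theorem~\ref{thm:coding} it corresponds to an interval for~$f_\lambda$. Since $f_\lambda$ is locally eventually onto, this interval has an interior point whose itinerary contains the word and ends with~$1^\infty$. Its orbit misses~$c$, because $\kappa$ does not end with~$1^\infty$.

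The corresponding point of the arc eventually lands on the axis $X=0$, and nearby points on either side of it land on opposite sides of this axis. So the word occurs in the word of a tour of $G$ at level~$0$. For all large $k$, this tour misses every $Z_j$ with $j\ge k$, and persists to an available tour of~$G_k$. Only finitely many words come earlier in the enumeration, so by Step~1 the word occurs in~$\kappa$. Hence the critical orbit of $f_\lambda$ is dense.

Finally, at each stage we could choose on which side of $X=0$ the route arrives. The two choices give opposite parities to the time of the next $0$ in~$\kappa$, whatever wells are added later. So we obtain continuum many kneading sequences, and hence continuum many parameters.
\end{proof}

\section{An obstruction to smoothability}\label{sec:obstruction}

The critical orbits just constructed linger only at a point which has been made neutral. A generic critical orbit lingers at every periodic point, and these cannot all be neutral.

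\begin{thm}\label{thm:obstruction}
There is a residual set of $\lambda\in(\sqrt2,2)$ with the following property. If $g$ is a $C^{1+\alpha}$ diffeomorphism of a closed surface~$M$, for some $\alpha>0$, then there is no continuous monotone surjection $M\to S^2$ which semi-conjugates $g$ to~$F_\lambda$.
\end{thm}

\begin{proof}
For each word $u$, the parameters for which $f_\lambda$ has a periodic orbit with itinerary $u^\infty$ which misses $c$ form an open set. By Lemma~\ref{lem:landing}, for each $N$ this set has an open dense subset on which, for some $j\ge N$, the itinerary of $f_\lambda^j(c)$ begins with $j^2$ symbols of~$u^\infty$. So there is a residual set of $\lambda$ which are of general type, have infinite critical orbit, and satisfy the following.
\begin{itemize}
\item[($*$)] For every periodic orbit of $f_\lambda$, there are infinitely many $j$ such that $f_\lambda^j(c)$ follows its itinerary for $j^2$ steps.
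\end{itemize}

Fix such a $\lambda$. Let $G\colon\Sigma\to\Sigma$ be the model with $\lambda_0=\lambda$, speeds equal to~$1$, and no push. By Theorem~\ref{thm:coding}, $F_\lambda$ is its natural extension. Since $G$ is monotone, so is the projection from the inverse limit to~$\Sigma$. If the theorem fails for~$\lambda$, there is therefore a monotone surjection $\pi\colon M\to\Sigma$ with $\pi g=G\pi$.

\medskip
\emph{A saddle with trivial fiber.} Lift an ergodic measure of positive entropy for $G$ to an ergodic measure for~$g$. The lift has positive entropy, so it is hyperbolic. By Katok's theorem it is a limit of measures on hyperbolic periodic orbits which are homoclinically related to one another (\cite{Ka80}, see also~\cite[Section~2]{BCS}). Its image under $\pi$ has no atoms, so two of these orbits have different images. Let $\Lambda$ be a horseshoe which contains both.

All but finitely many periodic points $p\in\Lambda$ are accumulated by $\Lambda$ from both sides along both of their invariant manifolds~\cite{NP}. Such a point has arbitrarily small rectangular neighborhoods bounded by stable and unstable arcs of~$\Lambda$.

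Suppose that the continuum $\pi^{-1}(\pi(p))$ is not a point. Then it crosses from a small such rectangle to one side of a larger one. So it meets the local stable manifolds, or else the local unstable manifolds, of all points in a non-empty open subset of~$\Lambda$. One of these points has dense forward and backward orbits in~$\Lambda$. It follows that $\pi(\Lambda)$ is contained in the orbit of~$\pi(p)$, contrary to the choice of~$\Lambda$.

We can therefore choose a hyperbolic saddle $p$ with $\pi^{-1}(\pi(p))=\{p\}$ and $\pi(p)\ne\infty$. The orbit of $\pi(p)$ lies in $\Int R$, over a periodic orbit of~$f_\lambda$.

\medskip
\emph{A triod.} Let $T\subset\Sigma$ be the union of the spine $\Xi$ and short vertical segments of $R$ ending at $\hat a_u$ and at~$a'$. These three arcs meet only at the class of~$a$. For $t>n$, the set $G^t(T)$ lies in the vertical line over $f_\lambda^{t+2}(c)$.

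The preimages $T_1,T_2,T_3\subset M$ of the three arcs are continua with a point in common. Choose $x_i\in T_i$ over the free end of the $i$-th arc. Let $\delta>0$ be the least distance from any $x_i$ to the union of the other two continua, and put $\tilde T=T_1\cup T_2\cup T_3$.

If $\varphi\colon\tilde T\to\R$ is continuous, then the three intervals $\varphi(T_i)$ share a point, so one of them is covered by the other two. Hence every such $\varphi$ has a fiber of diameter at least~$\delta$.

\medskip
\emph{The contradiction.} Let $V$ be a small neighborhood of the orbit of~$p$. Since the fibers over the orbit of $\pi(p)$ are trivial, $V$ contains the preimage of a neighborhood of that orbit. The branches of $G$ expand horizontally and contract vertically. So by~($*$) there is a constant $N$ such that, for infinitely many~$j$,
\[
g^t(\tilde T)\subset V\qquad\text{for } j+N\le t\le j+j^2-N .
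\]
In a chart at a point of the saddle orbit, two points which have the same stable coordinate and stay in $V$ for $m$ steps are at distance $O(e^{-c_1m})$, for some $c_1>0$. Let $\varphi$ be the stable coordinate of $g^{j+N}|_{\tilde T}$, and let $K$ be a Lipschitz constant for~$g^{-1}$. The fibers of $\varphi$ have diameter
\[
O\bigl(K^{j+N}e^{-c_1(j^2-2N)}\bigr),
\]
which is less than $\delta$ for large~$j$. This is a contradiction.
\end{proof}

\begin{rem}
The H\"older condition was used only to find a hyperbolic horseshoe. The proof therefore shows that, for $\lambda$ in the same residual set, a $C^1$ diffeomorphism conjugate to $F_\lambda$ could have no hyperbolic saddle except possibly the fixed point corresponding to~$\infty$.
\end{rem}

\end{document}
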